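\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\problem}{\textsc{Tiling (Induced) Subgraph Recognition}}
\newcommand{\cL}{\mathcal{L}}

\title{Recognizing Subgraphs of Hyperbolic Tilings:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_{p,q}$ be the graph of the tiling of the hyperbolic plane by regular
$p$-gons, $q$ of which meet at each vertex. Ingervo and Kisfaludi-Bak (2026)
showed that its $n$-vertex subgraphs and induced subgraphs can be recognized in
time $2^{O(q+q\log\frac{n}{p+q})}\cdot n^{O(1+\log\frac{n}{p+q})}$. Their proof
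uses the structure theory of convex hulls in $T_{p,q}$ and a dynamic program
over sphere cut decompositions. We give a short, self-contained proof that
needs neither.
\begin{itemize}
  \item Convex hulls are replaced by a counting argument, based on the fact
  that two lines meet at most once.
  \item Sphere cut decompositions are replaced by a spanning tree and a
  tie-breaking rule. The algorithm merges partial embeddings and keeps the
  lexicographically smallest one for each boundary condition, so separating
  curves never have to be fitted together.
\end{itemize}
The proof also yields the stronger bound
$2^{O(q)}\cdot n^{O(1+\log n/\log p)}$.
\end{abstract}

\section{Introduction}

In \textsc{Subgraph Isomorphism} one looks for a copy of a \emph{pattern graph}
$H$ inside a \emph{host graph}, and in the induced variant this copy must be an
induced subgraph. We consider the case where the host is the graph $T_{p,q}$ of
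a regular tiling, with faces of length $p$ and vertices of degree $q$.
Following~\cite{IK26}, we call the two resulting problems \problem, and we
write $n=|V(H)|$.

For the square grid $T_{4,4}$, recognizing subgraphs is NP-complete already for
trees~\cite{BC87}. If $\frac1p+\frac1q<\frac12$, then the tiling is hyperbolic,
and its $n$-vertex subgraphs have treewidth $O(\log n)$~\cite{Kis20,Kop21}.
Small separators of the pattern are not enough for an algorithm, because parts
of $H$ that are embedded separately may collide in the host.

Ingervo and Kisfaludi-Bak~\cite{IK26} overcame this obstacle and obtained a
quasi-polynomial algorithm for every fixed $q$. They pass to the convex hull of
a solution, which they control with five results of Kisfaludi-Bak, Poon and van
Wordragen~\cite{KPW25} on shortest paths, convexity and treewidth. They then
take a sphere cut decomposition~\cite{DPBF10} of the hull and, adapting
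\cite{BHKWW24}, bring its curves into a normal form. Their dynamic program
tests which triples of curves fit together under isometries. It is natural to
ask how much of this is needed.

\begin{question}\label{q:main}
Can subgraphs of hyperbolic tilings be recognized equally fast using only
elementary properties of the tiling?
\end{question}

\subsection{Our contribution.}

We answer Question~\ref{q:main} positively. Below, $\log\frac{n}{p+q}$ is read
as $0$ when $n<p+q$, and all hidden constants are absolute.

\begin{theorem}\label{thm:main}
Let $p,q\ge2$ be integers with $\frac1p+\frac1q<\frac12$. Both variants of
\problem\ have a deterministic algorithm with running time
\[
  2^{O(q)}\cdot n^{O(1+\log n/\log p)}.
\]
In particular, they are solvable in time
$2^{O(q+q\log\frac{n}{p+q})}\cdot n^{O(1+\log\frac{n}{p+q})}$.
\end{theorem}

The last sentence is the main theorem of~\cite{IK26}. The first bound is
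$n^{O(\log n)}$ for all $q=O(\log^2 n)$, and it is polynomial when
$q=O(\log n)$ and $p=n^{\Omega(1)}$. Apart from textbook facts about the
hyperbolic plane and the symmetries of the tiling, the proof uses only Euler's
formula and the Jordan curve theorem. It has two parts.

\paragraph{Counting lines.}
Each edge of the tiling is crossed by two \emph{midlines}, which are straight
lines running from edge midpoint to edge midpoint. At most $2qn$ midlines cross
an edge incident to a given solution, and we call all others \emph{free}. Since
two lines meet at most once, all but $O(q^2n^2)$ tiles lie on a free midline.
Balls grow exponentially, so every tile is within logarithmic distance of a
free midline. Walking to the nearest one gives all the separators that we need
(Lemma~\ref{lem:tree}).

\paragraph{Breaking ties.}
We order the solutions lexicographically and aim for the smallest. The part of
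this solution on one side of a separator is the unique smallest partial
embedding with its boundary data (Lemma~\ref{lem:exchange}). The algorithm may
therefore merge partial embeddings blindly, check the results directly, and
keep one for each choice of boundary data. This argument looks at one separator
at a time. Hence separators may cross themselves and each other, and they need
no normal form or compatibility test.

\subsection{Further related work.}

We keep several ideas of~\cite{IK26}: cutting the host along curves with a short
middle part and straight ends, listing such curves up to symmetry, and the
preprocessing at the start of Section~\ref{sec:algo}. Describing a part of a
connected pattern by its boundary is also done there, and goes back at least to
Matou\v{s}ek and Thomas~\cite{MT92}.

Midlines are classical: they pass through the edge midpoints of Petrie
polygons~\cite{Cox73}. Margenstern~\cite{Mar09} uses them in the
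$\{7,3\}$-tiling, and uses a variant for other odd $q$. The exponential growth
of the tilings is well known; see~\cite{PP11} for exact counts. A spanning tree
that avoids a breadth-first forest of the dual graph is the standard tool for
decomposing planar graphs of small radius~\cite{RS84,Epp99}. MacManus and
Miraftab~\cite{MM26} recently used a different hull of polynomial size to find
logarithmic separators in subgraphs of hyperbolic apex-minor-free graphs.
Finally, merging pairs of partial solutions and keeping the best one of each
type, when the decomposition is unknown to the algorithm, is a technique used
by Klein and Marx~\cite{KM14} for planar \textsc{Subset TSP}. We use none of
these results as a black box.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The tiling.}
Throughout, $\frac1p+\frac1q<\frac12$. This forces $p,q\ge3$ and
$\frac12-\frac1p-\frac1q\ge\frac1{42}$. The graph $T=T_{p,q}$ is drawn in the
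hyperbolic plane so that its faces, the \emph{tiles}, are congruent convex
regular $p$-gons. Its dual graph is isomorphic to $T_{q,p}$. A \emph{step}
moves from a tile to an adjacent tile and \emph{crosses} their common side.
Walks and distances between tiles refer to such steps. In any graph, an edge
\emph{leaves} a vertex set if exactly one of its endpoints is in the set.

\paragraph{Embeddings.}
An \emph{embedding} of a graph is an injective map from its vertices to $V(T)$
that preserves adjacency. In the induced variant it must also preserve
non-adjacency. We fix one of the two meanings for the rest of the paper.

\paragraph{Symmetries.}
Let $\Gamma$ be the group of isometries that preserve the tiling. It is
transitive on vertices, each vertex is fixed by $2q$ of its elements, and it
contains the half-turn about every edge midpoint. We fix a vertex $o$, and let
$\Sigma$ be the set of the $2q^2$ symmetries that send $o$ to a neighbor
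of~$o$.

\subsection{Properties of midlines in $T_{p,q}$.}

A \emph{chord} of a tile is the segment between the midpoints of two
consecutive sides. A \emph{midline} is a line that contains a chord.

\begin{lemma}\label{lem:midline}
Every midline is a two-way infinite concatenation of chords. Exactly $p$
midlines pass through each tile, and exactly two midlines cross each edge, both
at its midpoint.
\end{lemma}

\begin{proof}
Four chords end at the midpoint of an edge, two in each adjacent tile. The
half-turn about this midpoint swaps the two tiles, so it maps each of these
chords to a chord that continues it in a straight line. All chords have the
same length, which gives the first statement. By convexity, the $p$ chords of a
tile lie on distinct lines. This gives both counts.
\end{proof}

Thus a midline can also be viewed as a two-way infinite walk on the tiles. By
convexity, it visits no tile twice.

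\begin{lemma}\label{lem:growth}
The graph $T_{p,q}$ has no cycle shorter than $p$. For every integer $r\ge0$,
at least $(1+p/42)^r$ tiles are within distance $r$ of any given tile.
\end{lemma}

\begin{proof}
A cycle encloses a tile, and each of the $p$ midlines through this tile crosses
the cycle at least twice. Each edge accounts for at most two of these
crossings, so the cycle has at least $p$ edges.

Hence the dual graph $T_{q,p}$ has no cycle shorter than $q$. Let $B_r$ be the
ball of radius $r$ around the given tile. The subgraph of the dual induced by
$B_{r+1}$ has at least $\frac p2|B_r|$ edges, and by Euler's formula it has at
most $\frac{q}{q-2}|B_{r+1}|$ edges. Therefore
\[
 \frac{|B_{r+1}|}{|B_r|}\ge\frac{p(q-2)}{2q}
 =1+p\Bigl(\frac12-\frac1p-\frac1q\Bigr)\ge1+\frac p{42}.\qedhere
\]
\end{proof}

\subsection{Computing in $T_{p,q}$.}

Let $\Delta$ be the triangle spanned by $o$, the midpoint of an edge at $o$,
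and the center of a tile containing this edge. Its angles are $\pi/q$, $\pi/2$
and $\pi/p$, and the reflections in its sides generate $\Gamma$. We store a
symmetry as a word in these reflections. Words of length $O(q)$ suffice for
$\Sigma$ and for the symmetries fixing $o$. A vertex, edge, tile or midline is
stored as the image of a fixed one under a symmetry. The next lemma is routine
arithmetic with $3\times3$ matrices, carried out in
Appendix~\ref{app:arith}.

\begin{lemma}\label{lem:arith}
For objects given by words of length at most $L$, one can decide in time
$(pqL)^{O(1)}$ whether two symmetries are equal, whether two vertices are equal
or adjacent, and whether a midline crosses an edge.
\end{lemma}

\section{Structural properties of connected vertex sets of $T_{p,q}$}
\label{sec:struct}

Put $N=2q^2n^2$, and let $k$ be the least integer with $(1+p/42)^k\ge N$. Since
$\log(1+p/42)=\Omega(\log p)$, we have
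\begin{equation}\label{eq:k}
  k=O\Bigl(1+\frac{\log(qn)}{\log p}\Bigr).
\end{equation}

\subsection{Fences and branches.}

An \emph{interval} at a vertex $v$ of $T$ is a set of edges that are
consecutive in the cyclic order around $v$. It may be empty or contain all $q$
edges.

\begin{definition}[Fence]
A \emph{fence} $F$ at $v$ consists of a walk on the tiles, a midline through
its first tile, and a midline through its last tile. The walk has three
consecutive parts:
\begin{enumerate}
 \item a \emph{leg} of at most $k$ steps,
 \item a \emph{turn}, which goes around $v$ through tiles at $v$ and crosses
 the edges of an interval at $v$, once each, and
 \item another \emph{leg} of at most $k$ steps.
\end{enumerate}
The fence \emph{crosses} an edge if its walk or one of its midlines does, and
$V(F)$ is the set of endpoints of these edges. The \emph{posts} of $F$ are $v$
and the endpoints of the edges crossed by the legs.
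\end{definition}

A fence has at most $4k+1$ posts. Up to reversal, there are at most $q(q+1)$
choices for the turn, $p^{k+1}$ for each leg and $p$ for each midline. So we can
list the at most $q(q+1)p^{2k+4}$ fences at a given vertex.

Let $D\subset T$ be a finite tree and let $v\in V(D)$. A \emph{branch} of $D$
at $v$ is the vertex set of the component of $D-I$ that contains $v$, for some
interval $I$ at $v$. In particular, $V(D)$ is a branch.

\begin{lemma}\label{lem:split}
A branch at $v$ with more than one vertex is the disjoint union of a branch at
$v$ and a branch at a neighbor of $v$.
\end{lemma}

\begin{proof}
Extend the interval clockwise until it gains one new edge $vw$ of $D$. This
removes from the branch the component of $D-vw$ containing $w$, which is a
branch at $w$.
\end{proof}

\subsection{Cutting off branches with fences.}

\begin{lemma}\label{lem:tree}
Let $X$ be a set of $n$ vertices such that $T[X]$ is connected. There is a tree
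$D\subset T$ with $X\subseteq V(D)$ and $|V(D)|\le N$ that has the following
property. For every branch $C$ of $D$ at a vertex $v$, there are a fence $F$ at
$v$ and a set $R\subseteq V(T)$ such that
\begin{enumerate}
 \item[(a)] $R\cap V(D)=C$, and $F$ crosses every edge of $T$ that leaves $R$,
 \item[(b)] the midlines of $F$ cross no edge incident to $X$, and
 \item[(c)] every vertex of $X\cap R\cap V(F)$ is a post of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a midline \emph{free} if it crosses no edge incident to $X$, and call a
tile \emph{free} if a free midline passes through it. Let $G$ be obtained from
$T$ by deleting all edges crossed by free midlines. Note that $G$ contains
$T[X]$.

At most $2qn$ midlines are not free. The midpoint of each edge of $G$ is the
intersection of two of them, so $G$ has at most $\binom{2qn}{2}<N$ edges. All
$p\ge3$ sides of a non-free tile are in $G$, and each edge is a side of two
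tiles, so fewer than $N$ tiles are not free. By Lemma~\ref{lem:growth}, the
distance $d(t)$ from any tile $t$ to the nearest free tile is at most $k$.

\emph{The tree.} For each non-free tile $t$, choose a side that it shares with
a tile $t'$ satisfying $d(t')=d(t)-1$, and call this side the \emph{exit} of
$t$. Delete the exits from $G$ one by one, in order of non-decreasing $d(t)$.
When the exit of $t$ is deleted, the other sides of $t$ are still present,
since they can only be exits of tiles with a larger value of $d$. So each
deleted edge lies on a cycle, and $X$ stays within one component. Let $D$ be a
spanning tree of this component after all deletions. It has fewer than $N$
edges, and none of them is an exit or is crossed by a free midline.

\emph{The fence.} Let $C$ be the branch at $v$ given by an interval $I$. Take a
turn that crosses $I$. From each of its two end tiles, follow exits to a free
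tile and choose a free midline through that tile. This defines a fence $F$ that
satisfies~(b).

Extend the walk of $F$ at both ends by following the respective midline forever
in one direction, and call the resulting walk $\omega$. Both ends of $\omega$
eventually stay outside any given cycle of $T$. By the Jordan curve theorem,
$\omega$ crosses each cycle an even number of times, counted with multiplicity.
So the parity of the number of times that $\omega$ crosses a path depends only
on the endpoints of the path. Let $R$ be the set of vertices whose paths to $v$
are crossed an even number of times. Then $v\in R$, and an edge leaves $R$ if
and only if $\omega$ crosses it an odd number of times.

The only edges of $D$ crossed by $\omega$ are those in $I$, and they are
crossed once each. Thus a vertex of $D$ is in $R$ exactly when its path to $v$
in $D$ avoids $I$. This proves~(a). For~(c), let $x\in X\cap R$ be an endpoint
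of an edge $e$ crossed by $F$. If a leg crosses $e$, then $x$ is a post.
Otherwise (b) shows that $e\in I$ and that $\omega$ crosses $e$ exactly once.
Then $v$ is the only endpoint of $e$ in $R$, so $x=v$.
\end{proof}

\section{Algorithm for \problem}\label{sec:algo}

We preprocess the input as in~\cite{IK26}. Components of $H$ can be placed far
apart, so we treat them separately and assume that $H$ is connected. We reject
if some degree exceeds $q$.

If $p>n$, then any $n$ vertices of $T$ induce a forest by
Lemma~\ref{lem:growth}, so $H$ must be a tree. Conversely, a tree can then be
placed greedily in breadth-first order. Indeed, the copy built so far is always
induced, as an extra edge would close a cycle, and so the image of the next
vertex's parent has an unused neighbor. From now on we assume that $p\le n$.

\subsection{Pieces and keys.}

To compare embeddings in a way that is invariant under symmetries, we assign to
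each vertex of $H$ a symmetry rather than just a position.

\begin{definition}[Piece]
A \emph{piece} with domain $A\subseteq V(H)$ is a map $f\colon A\to\Gamma$ such
that $\bar f(u):=f(u)(o)$ defines an embedding $\bar f$ of $H[A]$. We say that
$f$ \emph{places} $u$ on $\bar f(u)$. A \emph{solution} is a piece with domain
$V(H)$.
\end{definition}

Since $\Gamma$ is transitive on vertices, $H$ has an embedding if and only if
there is a solution.

Fix a direction for each edge of $H$, and fix linear orders on $E(H)$ and on
$\Sigma$. A piece $f$ gives each directed edge $uw$ of $H[A]$ the \emph{label}
$f(u)^{-1}f(w)\in\Sigma$. The \emph{code} of $f$ is the sequence of these
labels in the order of the edges, and codes are compared lexicographically. A
solution is \emph{optimal} if no solution has a smaller code. There are
finitely many codes, so if a solution exists, then an optimal one exists. For
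$g\in\Gamma$, the map $gf\colon u\mapsto g\circ f(u)$ is a piece with the same
code as $f$.

The \emph{trace} of $f$ on a fence $F$ is the restriction of $f$ to the
vertices that it places on $V(F)$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\phi$ be an optimal solution, and let $F$ be a fence that crosses every
edge leaving a set $R\subseteq V(T)$. Suppose that $A:=\bar\phi^{-1}(R)$ is not
all of $V(H)$. Then among the pieces with domain $A$ that have the same trace
on $F$ as $\phi|_A$, the piece $\phi|_A$ is the only one of smallest code.
\end{lemma}

\begin{proof}
Let $f$ be such a piece, and let $B\subseteq A$ be the domain of the common
trace. Every vertex of $A$ with a neighbor outside $A$ belongs to $B$, because
$\bar\phi$ maps the edge between them to an edge leaving $R$. As $H$ is
connected, every component of $H[A]$ meets $B$.

We first show that $\bar f(A)\subseteq R$. Given $a\in A$, take a shortest path
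in $H[A]$ from $a$ to $B$, and let $b$ be its last vertex. The other vertices
of this path are placed outside $V(F)$ by $f$, so no edge of its image leaves
$R$. Since $\bar f(b)=\bar\phi(b)\in R$, we get $\bar f(a)\in R$.

Let $\psi$ agree with $f$ on $A$ and with $\phi$ elsewhere. By the previous
paragraph, $\bar\psi$ is injective. Consider $a\in A$ and $u\notin A$. If
$a\in B$, then $\psi$ and $\phi$ agree on both vertices. If $a\notin B$, then
$au\notin E(H)$. Moreover $\bar\psi(a)\in R\setminus V(F)$ has no neighbor
outside $R$, so it is not adjacent to $\bar\psi(u)$. Hence $\psi$ is a
solution, in either variant of the problem, and its labels can differ from
those of $\phi$ only on the edges of $H[A]$.

By optimality, the code of $f$ is not smaller than that of $\phi|_A$. Suppose
that the codes are equal. The label of an edge and the value at one endpoint
determine the value at the other endpoint. As $f$ and $\phi$ agree on $B$,
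which meets every component of $H[A]$, we get $f=\phi|_A$.
\end{proof}

Call $A\subseteq V(H)$ \emph{admissible} if some vertex of $H$ is incident to
all but at most $2k$ of the edges leaving $A$.

\begin{definition}[Key]
Let $f$ be a piece with domain $A$, let $F$ be a fence at $o$, and let $\beta$
be the trace of $f$ on $F$. If $A$ is admissible and $\beta$ places vertices
only on posts of $F$, then $(F,A,\beta)$ is a \emph{key} of $f$.
\end{definition}

A piece may have several keys or none.

\begin{lemma}\label{lem:keys}
There are at most $2^q(qn)^{O(k)}$ keys in total.
\end{lemma}

\begin{proof}
Since $p\le n$, there are $(qn)^{O(k)}$ fences at $o$. Since $H$ is connected,
the edges leaving $A$ determine $A$ up to complementation, so there are at most
$2n\cdot2^q(qn)^{2k}$ admissible sets. Finally, each post is either unused or
receives one of $n$ vertices with one of $2q$ symmetries. This leaves at most
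$(2qn+1)^{4k+1}$ choices for $\beta$.
\end{proof}

\subsection{Merging and pruning.}

The algorithm maintains a list $\cL$ of pieces. Initially, $\cL$ contains the
empty piece and the $2qn$ one-vertex pieces that place their vertex on $o$. The
algorithm then performs $N$ rounds, each consisting of two steps.
\begin{description}
 \item[Merge.] For all $g\in\Sigma$ and all pieces $f_1,f_2$ with disjoint
 domains that were in $\cL$ at the start of the round, add $f_1\cup gf_2$ to
 $\cL$ if it is a piece. Accept if $\cL$ contains a solution.
 \item[Prune.] For each key of a piece in $\cL$, mark one piece of smallest
 code among the pieces in $\cL$ with this key. Keep only the pieces marked in
 this round.
\end{description}
If it has not accepted after $N$ rounds, it rejects.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm accepts only when it has found a solution. Suppose, for a
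contradiction, that it rejects although a solution exists. Let $\phi$ be an
optimal solution, and let $D$ be the tree that Lemma~\ref{lem:tree} gives for
$X=\bar\phi(V(H))$. For a branch $C$ of $D$ at $v$ and a symmetry $h$ with
$h(v)=o$, let $\phi_{C,h}$ be the restriction of $h\phi$ to
$\bar\phi^{-1}(C)$.

\begin{claim}
No piece $\phi_{C,h}$ is ever pruned from $\cL$.
\end{claim}

Suppose that $\phi_{C,h}$ is in $\cL$ at the start of a pruning step. Its
domain $A$ is not $V(H)$, since the algorithm has not accepted. Take $F$ and
$R$ from Lemma~\ref{lem:tree}, so that $A=\bar\phi^{-1}(R)$. By (a) and (b),
$\bar\phi$ maps the edges leaving $A$ to edges crossed by the walk of $F$. All
but at most $2k$ of those are incident to $v$, so $A$ is admissible. By~(c),
$\phi_{C,h}$ therefore has a key with fence $h(F)$. Apply
Lemma~\ref{lem:exchange} to the optimal solution $h\phi$, the fence $h(F)$ and
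the set $h(R)$. It shows that every other piece with this key has a larger
code. So $\phi_{C,h}$ is marked.

\begin{claim}
Each piece $\phi_{C,h}$ is in $\cL$ after $|C|-1$ rounds.
\end{claim}

We use induction on $|C|$. If $C=\{v\}$, then $\phi_{C,h}$ is in the initial
list. Otherwise Lemma~\ref{lem:split} splits $C$ into a branch $C_1$ at $v$ and
a branch $C_2$ at a neighbor $w$ of $v$. Choose $h'\in\Gamma$ with $h'(w)=o$,
and let $g=h(h')^{-1}$. Then $g(o)=h(w)$ is a neighbor of $o$, so
$g\in\Sigma$, and
\[
  \phi_{C,h}=\phi_{C_1,h}\cup g\,\phi_{C_2,h'}.
\]
By induction and the first claim, $\phi_{C_1,h}$ and $\phi_{C_2,h'}$ are in
$\cL$ after $|C|-2$ rounds. So the next round adds $\phi_{C,h}$ and does not
prune it.

\smallskip
For $C=V(D)$, the second claim puts a solution in $\cL$ after fewer than $N$
rounds. Hence the algorithm accepts, which is the desired contradiction.

\medskip\noindent\textbf{Total running time.}
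By Lemma~\ref{lem:keys}, every round starts with at most $K=2^q(qn)^{O(k)}$
pieces, and it forms at most $2q^2K^2$ unions. Each value of such a union is a
product of at most $N$ elements of $\Sigma$ and one symmetry fixing $o$. By
Lemma~\ref{lem:arith}, it takes $(qn)^{O(1)}$ time to test whether a union is a
piece, to compute its code or its trace on a given fence, or to compare two
keys. Admissibility is tested directly in $H$. The total time is therefore
$2^{O(q)}(qn)^{O(k)}$.

If $q\le n$, then $(qn)^{O(k)}=n^{O(1+\log n/\log p)}$ by~\eqref{eq:k}. If
$q>n$, then $(qn)^{O(k)}\le q^{O(\log q)}\le2^{O(q)}$. This proves the first
bound of the theorem. For the second, note that the factor $n^{\log n/\log p}$
is at most $n^2$ if $p\ge\sqrt n$, and it is at most $2^{O(q)}$ if
$q\ge\sqrt n$. In the remaining case $\frac{n}{p+q}\ge\frac{\sqrt n}{2}$, so
$\log n=O(1+\log\frac{n}{p+q})$.
\end{proof}

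\section{Conclusion}

We have recognized subgraphs of hyperbolic tilings in quasi-polynomial time,
for every fixed $q$, using a count of line crossings, a spanning tree and an
exchange argument. The following two questions from~\cite{IK26} remain open.
\begin{itemize}
 \item Can the exponential dependence on $q$ be avoided? In our proof, the
 factor $2^q$ comes from choosing a subset of the edges at a single vertex of
 $H$ in Lemma~\ref{lem:keys}.
 \item Is there a polynomial algorithm for fixed $p$ and $q$? By~\eqref{eq:k}
 there are only polynomially many fences at $o$, so the cost lies in choosing
 which vertices and edges of $H$ meet a fence.
\end{itemize}

\appendix

\section{Deferred proof from Section~\ref{sec:prelim}}\label{app:arith}

\begin{proof}[Proof of Lemma~\ref{lem:arith}]
We use the usual matrices of a reflection group; compare
\cite[Section~5.3]{Hum90}. In the hyperboloid model, points are represented by
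vectors of $\mathbb R^3$, lines by planes through $0$, and isometries by linear
maps preserving the Lorentz form $\langle\cdot,\cdot\rangle$. The outward unit
normals $e_1,e_2,e_3$ of the sides of $\Delta$ form a basis. The symmetric
matrix $M=(2\langle e_i,e_j\rangle)_{i,j}$ is invertible. Its diagonal entries
are $2$, and its other entries are $0$, $-2\cos\frac\pi p$ and
$-2\cos\frac\pi q$. The $i$th reflection maps $e_j$ to $e_j-M_{ij}e_i$. Each
corner of $\Delta$ is orthogonal to two of the normals, so it is represented in
this basis by a column of the adjugate of $M$.

Let $\zeta=\exp(\pi\mathrm{i}/(pq))$, so that
$2\cos\frac\pi p=\zeta^q+\zeta^{-q}$ and $2\cos\frac\pi q=\zeta^p+\zeta^{-p}$.
All matrix entries and coordinates above are integer polynomials in $\zeta$,
and we compute with them in $\mathbb Z[x]/(x^{2pq}-1)$. Applying a reflection
to a vector increases the sum of the absolute values of all its coefficients by
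at most a constant factor. So words of length $L$ give coefficients with $O(L)$
bits. A polynomial vanishes at $\zeta$ if and only if it is divisible by the
$(2pq)$th cyclotomic polynomial, which can be checked in time $(pqL)^{O(1)}$.

All the required tests reduce to such zero tests. Two symmetries are equal if
and only if their matrices are equal. The vertices $g(o)$ and $g'(o)$ are equal
if and only if $g^{-1}g'$ is one of the $2q$ symmetries fixing $o$, and they
are adjacent if and only if $g^{-1}g'\in\Sigma$. By Lemma~\ref{lem:midline}, a
midline crosses an edge if and only if the midpoint of the edge is collinear
with the two ends of a chord on the midline. These three points are images of a
corner of $\Delta$, and they are collinear if and only if the determinant of
their vectors is zero.
\end{proof}

\end{document}
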